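\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\id}{{\rm id}}
\newcommand{\Ann}{{\rm Ann}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\cop}{{\rm cop}}

\begin{document}
\sloppy

\title{Tensor Products of Coreflexive Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the question of Radford and Taft whether a tensor product of two coreflexive coalgebras is coreflexive. The answer is negative over every field. Over an infinite field the counterexample is a subcoalgebra of a path coalgebra, and over a finite field it has countable dimension. In the other direction, we show that over an infinite field the answer is positive as soon as one of the two factors has countable dimension, or dimension smaller than the cardinality of the field.
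\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $K$ be a field. A coalgebra $C$ over $K$ is coreflexive if the natural map from $C$ to the finite dual $(C^*)^0$ of its dual algebra is bijective. Equivalently, every finite dimensional $C^*$-module comes from a comodule. The basic theory is due to Taft \cite{T1}, Radford \cite{Rad}, and Heyneman and Radford \cite{HR}. Radford and Taft asked whether $C\otimes D$ is coreflexive whenever $C$ and $D$ are. This holds if one factor is strongly coreflexive (see \cite{Rad,T2}). D\u{a}sc\u{a}lescu, Iovanov and N\u{a}st\u{a}sescu \cite[Proposition 5.11]{DIN} proved it when both factors embed in path coalgebras of quivers with finitely many paths between any two vertices. Coreflexivity was studied further in \cite{I1,I2}, in connection with extensions of rational modules. As far as we know, the question has remained open.

In Section \ref{s2} we give conditions on a coreflexive coalgebra $C$ under which $C\otimes D$ is coreflexive for \emph{every} coreflexive $D$ (Theorem \ref{t.pos}). The hypothesis of \cite{DIN} turns out to be needed for one factor only. Moreover, if $K$ is infinite, it is enough that $C$ have countable dimension, or that $\dim C<|K|$. In characteristic zero $\dim C\leq |K|$ suffices.

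Sections \ref{s3} and \ref{s4} show that some hypothesis is necessary. Over every field we construct a coreflexive coalgebra $C$ such that $C\otimes C^{\cop}$ is not coreflexive (Theorem \ref{t.neg}). No set theoretic assumption beyond the axiom of choice is used. If $K$ is infinite, $C$ lies in the path coalgebra of a quiver with no oriented cycles and finitely many arrows between any two vertices. Thus the finiteness of the number of paths in \cite[Proposition 5.11]{DIN} cannot be weakened to these two conditions. If $K$ is finite, $C$ has countable dimension. Consequently, coreflexive coalgebras of countable dimension are closed under tensor products exactly when $K$ is infinite. As in Radford's example \cite[Example 3.4]{R} (see also \cite[Example 5.1]{DIN}), the final obstruction is that a large matrix is not a sum of few matrices of rank one. The main work is to hide this obstruction in each factor and to make it appear in the product.

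We write $\Delta(c)=\sum c_1\otimes c_2$, $g\rightharpoonup c=\sum c_1g(c_2)$ and $c\leftharpoonup g=\sum g(c_1)c_2$. A subspace of $C^*$ is \emph{open} if it contains $V^\perp$ for some finite dimensional $V\subseteq C$, and \emph{cofinite} if it has finite codimension. We use the following standard facts from \cite{HR,Rad,T1}. A coalgebra $C$ is coreflexive if and only if every cofinite ideal of $C^*$ is open. Coreflexivity passes to subcoalgebras, to finite direct sums and to the co-opposite coalgebra $C^{\cop}$. The path coalgebra $K\Gamma$ of a quiver $\Gamma$ has the paths as a basis, with $\Delta(p)=\sum_{p=p_1p_2}p_1\otimes p_2$, paths being read from left to right. Finally, $K^{(G)}$ is the space of finitely supported functions on a set $G$.

\section{Coreflexive tensor products}\label{s2}

We begin with a known fact (see \cite{HR} and \cite[Section 2]{I1}), and include its short proof. For a subcoalgebra $V$ of $C$, recall that $V\wedge V=\Delta^{-1}(V\otimes C+C\otimes V)=(V^\perp V^\perp)^\perp$.

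\begin{lemma}\label{l.square}
If $C$ is coreflexive and $V$ is a finite dimensional subcoalgebra, then $V\wedge V$ is finite dimensional and $V^\perp V^\perp=(V\wedge V)^\perp$.
\end{lemma}
\begin{proof}
Let $I=V^\perp$, and let $\varphi\in C^{**}$ vanish on $I^2$. For $f\in I$, the value $\varphi(gf)$ depends only on $g$ modulo $I$. So $\{f\in I\mid \varphi(C^*f)=0\}$ is a cofinite left ideal contained in $\Ker\varphi$. Hence $\varphi\in (C^*)^0$, and $\varphi$ is the evaluation at an element of $(I^2)^\perp=V\wedge V$. It follows that $I^2=(V\wedge V)^\perp$ and that $V\wedge V\to (V\wedge V)^{**}$ is surjective. The latter forces finite dimension.
\end{proof}

For $\Phi\subseteq C^*$ put
$$\Ann(\Phi)=\{c\in C\mid g\rightharpoonup c=c\leftharpoonup g=0\mbox{ for all }g\in\Phi\}.$$
We say that $C$ has \emph{property} (F) if for each finite dimensional subcoalgebra $V$ there is a finite set $\Phi\subseteq V^\perp$ such that $\Ann(\Phi)$ is finite dimensional. This holds, for instance, if each $V^\perp$ is finitely generated as a left ideal. The next result is thus a two-sided version of the theorem on strongly coreflexive coalgebras mentioned above.

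\begin{proposition}\label{p.F}
If $C$ and $D$ are coreflexive and $C$ has property {\rm (F)}, then $C\otimes D$ is coreflexive.
\end{proposition}
\begin{proof}
Let $I$ be a cofinite ideal of $R=(C\otimes D)^*$. The maps $f\mapsto f\otimes\varepsilon$ and $h\mapsto\varepsilon\otimes h$ are algebra morphisms. So there are finite dimensional subcoalgebras $V\subseteq C$ and $W\subseteq D$ with $V^\perp\otimes\varepsilon\subseteq I$ and $\varepsilon\otimes W^\perp\subseteq I$. Choose a finite $\Phi\subseteq V^\perp$ with $U=\Ann(\Phi)$ finite dimensional. The left and right actions of the elements $g\otimes\varepsilon$, $g\in\Phi$, define a linear map $C\otimes D\to (C\otimes D)^{2|\Phi|}$ with kernel $U\otimes D$. Computing the image of its dual gives
$$(U\otimes D)^\perp=\sum_{g\in\Phi}\big(R(g\otimes\varepsilon)+(g\otimes\varepsilon)R\big)\subseteq I.$$
As $U$ is finite dimensional, $(U\otimes W)^\perp=(U\otimes D)^\perp+C^*\otimes W^\perp$. This lies in $I$, so $I$ is open.
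\end{proof}

We next show that for small coalgebras property (F) follows from coreflexivity. Let $X$ be a vector space and $Z$ a subspace of $X\otimes X$. For $x=(u_1,v_1,\dots,u_N,v_N)\in (X^*)^{2N}$ put
$$\mu(x)=\sum_i (u_i\otimes v_i)|_Z\in Z^*,$$
$$Z_x=\{w\in Z\mid (u_i\otimes\id)w=(\id\otimes v_i)w=0\mbox{ for all }i\}.$$
For $w\in Z$ let $A_w,B_w$ be the smallest subspaces with $w\in A_w\otimes B_w$, and let $T_w=Z\cap(A_w\otimes X+X\otimes B_w)$. Call $f\in Z^*$ \emph{transversal} on a subspace $Y\subseteq Z$ if $f(T_w\cap Y)\neq 0$ for all nonzero $w\in Y$. If $w\in Z_x$, then $u_i(A_w)=v_i(B_w)=0$, so $\mu(x)(T_w)=0$. Therefore
\begin{equation}\label{e.trans}
\mbox{if $\mu(x)$ is transversal on $Y$, then $Z_x\cap Y=0$.}
\end{equation}
The following lemma is the classical dimension count for dual varieties. It is valid in any characteristic.

\begin{lemma}\label{l.dual}
If $Y\subseteq Z$ is finite dimensional, there is a nonzero polynomial $P_Y$ on $Y^*$ such that every $f$ with $P_Y(f|_Y)\neq0$ is transversal on $Y$.
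\end{lemma}
\begin{proof}
Let $n=\dim Y>0$, and extend scalars to an algebraic closure $\overline K$; this commutes with the formation of $T_w\cap Y$. Partition the projective space of $Y$ into finitely many smooth irreducible locally closed subsets $S$, on each of which the rank is constant. The tangent space at $w$ to the tensors of the same rank as $w$ is $A_w\otimes X+X\otimes B_w$. Hence the tangent space at $w$ to the cone over $S$, which has dimension $\dim S+1$, lies in $T_w\cap Y$. The pairs $([w],f)$, with $[w]\in S$ and $f\in Y^*$ vanishing on this tangent space, form a variety of dimension $\dim S+(n-\dim S-1)=n-1$. So a nonzero polynomial over $\overline K$ vanishes at all functionals that are not transversal. Expand its coefficients in a $K$-basis of $\overline K$, and let $P_Y$ be a nonzero component.
\end{proof}

\begin{proposition}\label{p.sard}
Suppose that every element of $Z^*$ has the form $\mu(x)$ for some $N$ and $x$, and that one of the following holds.\\
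{\rm (a)} $K$ is infinite and $\dim X<|K|$.\\
{\rm (b)} $K$ has characteristic zero and $\dim X\leq|K|$.\\
{\rm (c)} $K$ is infinite and $\dim X$ is countable.\\
Then $Z_x$ is finite dimensional for some $N$ and $x$.
\end{proposition}
\begin{proof}
We may assume that $\kappa=\dim Z$ is infinite, so $\kappa\leq\dim X$. Fix a basis $(z_\alpha)_{\alpha<\kappa}$ of $Z$. In cases (a) and (b) we choose the values $f(z_\alpha)$ recursively so that $f$ is transversal on $Z$. Then \eqref{e.trans} finishes the proof.

(a) Consider the $\kappa$ polynomials $P_Y$, for $Y$ spanned by finitely many basis vectors. Choose $f(z_\alpha)$ so that none of them becomes the zero polynomial after substituting the values chosen so far. At most $\kappa<|K|$ values are excluded. The resulting $f$ is transversal on each such $Y$, hence on $Z$.

(b) Let $Y$ be spanned by finitely many $z_\beta$ with $\beta<\alpha$. Over $\overline K$, partition the affine space $z_\alpha+Y$ into finitely many smooth locally closed subsets of constant rank. In characteristic zero the function $z_\alpha+y\mapsto f(y)$ has finitely many critical values on each of them. As $Y$ varies we get fewer than $|K|$ values, and we choose $-f(z_\alpha)$ different from all of them. Every nonzero $w\in Z$ is proportional to some $z_\alpha+y$ as above. If $f(T_w)=0$, then $f(y)$ is a critical value, by the description of tangent spaces in Lemma \ref{l.dual}. Also $f(z_\alpha)=-f(y)$, because $w\in T_w$. This contradicts the choice of $f(z_\alpha)$.

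(c) By (a) we may assume that $K$ is countable. Write the basis as $z_1,z_2,\dots$, and let $Y_n=\langle z_1,\dots,z_n\rangle$. Choose finite dimensional subspaces $0=X_0\subseteq X_1\subseteq\cdots$ with union $X$ and $Y_n\subseteq X_n\otimes X_n$. Give $Z^*=K^{\mathbb N}$ the product of the discrete topologies. By the Baire category theorem, we can fix $N$ such that $\mu((X^*)^{2N})$ is not meagre.

A \emph{cell of level $n$} is the set of all $x\in(X^*)^{2N}$ with given restrictions to $X_n$. There are countably many of them, and $\mu(x)|_{Y_n}$ and $Z_x\cap Y_n$ are constant on each. Call a cell $O$ \emph{large} if $\mu(O)$ is not meagre. We claim that every large cell $O$ has a \emph{bound} $m$, in the following sense: for each $n\geq m$ there is a large cell $O'\subseteq O$ of level at least $n$ on which $Z_x\cap Y_n\subseteq Y_m$.

Since $\mu(O)$ is not meagre, it is nonmeagre in every nonempty open subset of some basic open set. Let that set be given by prescribing $f(z_1),\dots,f(z_k)$. For $n>k$, use Lemma \ref{l.dual} to prescribe in addition $f(z_{k+1}),\dots,f(z_n)$ so that $f$ is transversal on $\langle z_{k+1},\dots,z_n\rangle$. By countability, $\mu(x)$ takes these values on some large cell in $O$ of level at least $n$. On this cell $\dim(Z_x\cap Y_n)\leq k$, by \eqref{e.trans}. Let $\mathcal O_n$ be the set of large cells in $O$ of level at least $n$ that satisfy this inequality. These sets are nonempty and decrease with $n$.

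Let $r\leq k$ be the largest integer for which there is an $m$ such that every $\mathcal O_n$, $n\geq m$, contains a cell with $\dim(Z_x\cap Y_m)\geq r$. Fix such an $m$, and let $n\geq m$. By the maximality of $r$, there is $n'\geq n$ such that all cells in $\mathcal O_{n'}$ have $\dim(Z_x\cap Y_n)\leq r$. One of them has $\dim(Z_x\cap Y_m)\geq r$, and on it $Z_x\cap Y_n=Z_x\cap Y_m$. This proves the claim. Note that any integer larger than a bound is again a bound.

Start with $O_1=O_2=(X^*)^{2N}$ and bounds $m_1<m_2$. For $i=1,2,\dots$ choose a large cell $O_{i+2}\subseteq O_i$ of level at least $m_{i+1}$ on which $Z_x\cap Y_{m_{i+1}}\subseteq Y_{m_i}$. Then choose a bound $m_{i+2}>m_{i+1}$ for $O_{i+2}$. The cells of odd index have a common point $x$, and those of even index have a common point $x'$. No element of $Z_x\cap Z_{x'}$ lies in $Y_{m_{i+1}}\setminus Y_{m_i}$ for any $i$. Hence $Z_{(x,x')}=Z_x\cap Z_{x'}\subseteq Y_{m_1}$.
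\end{proof}

\begin{theorem}\label{t.pos}
Let $C$ be a coreflexive coalgebra satisfying one of the following conditions.\\
{\rm (i)} $K$ is infinite and $\dim C$ is countable.\\
{\rm (ii)} $K$ is infinite and $\dim C<|K|$.\\
{\rm (iii)} $K$ has characteristic zero and $\dim C\leq |K|$.\\
{\rm (iv)} $C\subseteq K\Gamma$, where $\Gamma$ has finitely many paths between any two vertices.\\
Then $C$ has property {\rm (F)}, and $C\otimes D$ is coreflexive for every coreflexive coalgebra $D$.
\end{theorem}
\begin{proof}
By Proposition \ref{p.F}, only (F) has to be proved. Let $V$ be a finite dimensional subcoalgebra of $C$.

In cases (i)--(iii) put $X=C/V$, so that $X^*=V^\perp$. Let $Z$ be the image of the map $\overline\Delta:C\to X\otimes X$ induced by $\Delta$, whose kernel is $V\wedge V$. By Lemma \ref{l.square}, $Z^*=(V\wedge V)^\perp=V^\perp V^\perp$. This says that each element of $Z^*$ is some $\mu(x)$. By Proposition \ref{p.sard}, some $Z_x$ is finite dimensional. If $\Phi$ is the set of entries of $x$, then $\overline\Delta(\Ann(\Phi))\subseteq Z_x$. Since $V\wedge V$ is finite dimensional, so is $\Ann(\Phi)$.

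In case (iv) let $S$ be the finite set of vertices on the paths that occur in elements of $V$. Let $g\in V^\perp$ be the restriction of the functional that is $1$ on the vertices outside $S$ and $0$ on all other paths. Then $\Ann(\{g\})$ lies in the span of the finitely many paths with both ends in $S$.
\end{proof}

For small coalgebras this also gives a necessary and sufficient criterion, to be compared with the sufficient one in \cite[Theorem 5.2]{DIN}.

\begin{corollary}
Under any of the conditions {\rm (i)--(iii)}, a coalgebra $C$ is coreflexive if and only if its coradical $C_0$ is coreflexive and $C$ has property {\rm (F)}.
\end{corollary}
\begin{proof}
Necessity follows from the theorem. By \cite[Corollary 2.2]{I1}, $C$ is coreflexive if $C_0$ is coreflexive and products of open ideals are open. Given $V$, choose $\Phi$ as in (F). The map $C\to(C/V)^{2|\Phi|}$ induced by the two actions of $\Phi$ has finite dimensional kernel. So the image $\sum_{g\in\Phi}(V^\perp g+gV^\perp)$ of its dual is open, and hence $V^\perp V^\perp$ is open.
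\end{proof}

\section{A combinatorial construction}\label{s3}

For infinite $K$ let $\lambda=\beth_\omega(|K|)$ be the supremum of $|K|,2^{|K|},2^{2^{|K|}},\dots$, and for finite $K$ let $\lambda=\aleph_0$. Call a set \emph{small} if its cardinality is less than $\lambda$. Then $K$ is small, and small sets are closed under finite unions, finite products and the formation of sets of functions.

The first lemma is Ulam's argument on measurable cardinals. It is also the basis of \cite[Theorem 3.7.3]{HR}.

\begin{lemma}\label{l.ulam}
Let $\Omega$ be finite, or let $K$ be infinite and $|\Omega|\leq\lambda$. Then every cofinite ideal of the algebra $K^\Omega$ consists of the functions vanishing on some finite subset of $\Omega$.
\end{lemma}
\begin{proof}
The finite case is clear. Since $K^\Omega$ is von Neumann regular, it suffices to treat a cofinite maximal ideal $\mathfrak m$. The zero sets of its elements form an ultrafilter $\mathcal U$, and we must show that $\mathcal U$ is principal. Call a cardinal $\nu$ good if each map from $\Omega$ to a set of cardinality at most $\nu$ is constant on a member of $\mathcal U$. For $\xi\in K^\Omega$ there is a nonzero polynomial $g$ with $g(\xi)\in\mathfrak m$. So $\xi$ takes finitely many values on a member of $\mathcal U$, and $|K|$ is good.

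If $\nu$ is good, then the intersection of $\nu$ members of $\mathcal U$ is a member. Otherwise we get a contradiction by sending each point outside the intersection to a member that misses it. Working coordinatewise, we see that $2^\nu$ is good. Since $\aleph_0$ is good, so is a countable supremum of good cardinals. Thus $\lambda$ is good, and we apply this to the identity map of $\Omega$.
\end{proof}

The next statement is in the spirit of the finite codimensional versions of the Gleason--Kahane--\.Zelazko theorem; see \cite{J}.

\begin{lemma}\label{l.point}
Let $\Omega$ be a nonempty small set, let $k\geq1$, and let $Q\subseteq K^\Omega$. Suppose that each finite dimensional subspace of $K^\Omega$ has a subspace of codimension at most $k$ contained in $Q$. If any $k+1$ elements of $Q$ have a common zero, then all elements of $Q$ have a common zero.
\end{lemma}
\begin{proof}
Let $\xi_1,\dots,\xi_n\in Q$, and consider the fibres of the map $(\xi_1,\dots,\xi_n):\Omega\to K^n$. We first find $\xi_0\in Q$ whose zeros lie in at most $k$ fibres. If $K$ is infinite, choose $\xi\in K^\Omega$ with the same fibres. Applying the hypothesis to $\langle 1,\xi,\dots,\xi^k\rangle$ gives a nonzero polynomial $g$ of degree at most $k$ with $\xi_0=g(\xi)\in Q$. If $K$ is finite, then so is $\Omega$, and $Q$ contains a subspace $Q_0$ of codimension at most $k$ in $K^\Omega$. Then $K^\Omega=Q_0+K^{(\Omega_0)}$ for a set $\Omega_0$ of at most $k$ points, so some $\xi_0\in Q_0$ equals $1$ outside $\Omega_0$.

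Suppose $\xi_1,\dots,\xi_n$ had no common zero. For each of the at most $k$ fibres above, choose a $\xi_i$ that is nonzero on it. Together with $\xi_0$ these would be at most $k+1$ elements of $Q$ without a common zero, which is excluded. Hence $Q$ lies in a maximal ideal $\mathfrak m$. This ideal meets each finite dimensional subspace in codimension at most $k$, so it is cofinite. Lemma \ref{l.ulam} applies.
\end{proof}

A \emph{configuration} consists of the following data:
\begin{itemize}
\item a small set $B$, and a finite dimensional space $X_b$ for each $b\in B$;
\item a small set $G$, and for each $\gamma\in G$ an index $b(\gamma)\in B$ and a nonzero vector $p_\gamma\in X_{b(\gamma)}$;
\item a subspace $Z\subseteq K^{(G)}$.
\end{itemize}
For a family $P=(P_b)$ of subspaces $P_b\subseteq X_b$, put
$$Z(P)=\{z\in Z\mid p_\gamma\in P_{b(\gamma)}\mbox{ whenever }z_\gamma\neq0\}.$$
For $u=(u_b)\in\prod_b X_b^*$, write $Z(u)=Z((\Ker u_b)_b)$ and $u(p_\gamma)=u_{b(\gamma)}(p_\gamma)$. We consider two conditions.
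\begin{itemize}
\item[$(S_m)$] Every linear map $f:Z\to K^m$ vanishes on $Z(u)$ for some $u$.
\item[$(B_k)$] If all $P_b$ have codimension at most $k$, then $Z(P)$ contains a nonzero vector with at most $2^k$ nonzero coordinates.
\end{itemize}
The kernel of the map $z\mapsto(z_\gamma u(p_\gamma))_\gamma$ on $Z$ is $Z(u)$. So under $(S_m)$ every $f$ can be written as
\begin{equation}\label{e.S}
f(z)=\sum_\gamma z_\gamma u(p_\gamma)v_\gamma\qquad\mbox{with }v_\gamma\in K^m.
\end{equation}
Thus $(S_m)$ says that a single $u$, depending on $f$, suffices for each $f$. Condition $(B_k)$ says that no $k$ fixed choices of $u$ detect all of $Z$.

\begin{proposition}\label{p.conf}
For all $m\geq1$ and $k\geq0$ there is a configuration satisfying $(S_m)$ and $(B_k)$.
\end{proposition}
\begin{proof}
Fix $m$ and use induction on $k$. For $k=0$ let $B$ and $G$ be singletons, with $X_b=Z=K$ and $p_\gamma=1$. Now let $k\geq1$, and suppose we have a configuration satisfying $(S_m)$ and $(B_{k-1})$. We construct a new one, denoted with primes.

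Choose a small set $\Lambda$ with $|\Lambda|>|Z|\cdot|\Hom(Z,K^m)|$, where the bars denote cardinality. Let $\Omega$ be the set of all functions $d:\Lambda\to\prod_bX_b^*$ such that
$$S(d)=\{\alpha\in\Lambda\mid d(\alpha)=0\}$$
has more than $|Z|$ elements. The set $\Omega$ is small and nonempty. The new spaces $X'_\beta$, $\beta\in B'$, are of two kinds, and each comes with a linear map $\iota$ to $K^\Omega$:
\begin{itemize}
\item $X'_{(\alpha,b)}=K\oplus X_b$ for $(\alpha,b)\in\Lambda\times B$, with $\iota(t,x)(d)=t+d(\alpha)_b(x)$;
\item $X'_E=E$ for each finite dimensional subspace $E\subseteq K^\Omega$, with $\iota$ the inclusion.
\end{itemize}
Each $d\in\Omega$ defines $u^d\in\prod_\beta (X'_\beta)^*$ by $u^d_\beta(x)=\iota(x)(d)$.

A \emph{test} is a tuple $\tau=((\beta_0,x_0),\dots,(\beta_k,x_k))$ with $0\neq x_i\in X'_{\beta_i}$, such that $\iota(x_0),\dots,\iota(x_k)$ have no common zero. The set $G'$ also has elements of two kinds:
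\begin{itemize}
\item the pairs $(\alpha,\gamma)\in\Lambda\times G$, with index $(\alpha,b(\gamma))$ and vector $(0,p_\gamma)$;
\item the pairs $(\tau,i)$, for $\tau$ a test and $0\leq i\leq k$, with index $\beta_i$ and vector $x_i$.
\end{itemize}
Both $B'$ and $G'$ are small. Let $z_\tau\in K^{(G')}$ be the characteristic function of $\{(\tau,0),\dots,(\tau,k)\}$, and put
$$Z'=\Big\{(z^\alpha)_{\alpha}\in Z^{(\Lambda)}\ \Big|\ \sum_\alpha z^\alpha=0\Big\}\oplus\bigoplus_\tau Kz_\tau\ \subseteq K^{(G')}.$$

We check $(S_m)$. Given $f:Z'\to K^m$, extend its restriction to the first summand to all of $Z^{(\Lambda)}$. This gives a family $f_\alpha\in\Hom(Z,K^m)$. By the choice of $\Lambda$, one map occurs in this family more than $|Z|$ times. Subtracting it from every $f_\alpha$ does not change $f$. So we may assume that $f_\alpha=0$ for more than $|Z|$ indices $\alpha$, and for those we put $d(\alpha)=0$. For the other indices choose $d(\alpha)$ with $f_\alpha(Z(d(\alpha)))=0$. Then $d\in\Omega$.

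Let $z'\in Z'(u^d)$. For every test $\tau$ some $\iota(x_i)(d)$ is nonzero, so $z_\tau$ does not occur in $z'$. Hence $z'=(z^\alpha)_\alpha$ with $z^\alpha\in Z(d(\alpha))$, and $f(z')=\sum_\alpha f_\alpha(z^\alpha)=0$.

We check $(B_k)$. Let $P_\beta\subseteq X'_\beta$ have codimension at most $k$ for all $\beta$. If some test $\tau$ has $x_i\in P_{\beta_i}$ for all $i$, then $z_\tau\in Z'(P)$, and $z_\tau$ has $k+1\leq2^k$ nonzero coordinates. Otherwise Lemma \ref{l.point} applies to $Q=\bigcup_\beta\iota(P_\beta)$. It gives $d\in\Omega$ with $P_\beta\subseteq\Ker u^d_\beta$ for all $\beta$.

For $\alpha\in S(d)$, the functional $u^d_{(\alpha,b)}$ is the projection $K\oplus X_b\to K$. So $P_{(\alpha,b)}$ lies in $X_b$, and its codimension there is at most $k-1$. By $(B_{k-1})$ there is a nonzero $y^\alpha\in Z((P_{(\alpha,b)})_b)$ with at most $2^{k-1}$ nonzero coordinates. Since $|S(d)|>|Z|$, we have $y^\alpha=y^{\alpha'}$ for two distinct $\alpha,\alpha'\in S(d)$. The vector with $y^\alpha$ in position $\alpha$, with $-y^\alpha$ in position $\alpha'$, and with zero elsewhere lies in $Z'(P)$. It has at most $2^k$ nonzero coordinates.
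\end{proof}

\section{Tensor products which are not coreflexive}\label{s4}

For $j\geq1$ let $n_j=1$ if $K$ is infinite, and $n_j=j$ if $K$ is finite. Put
$$k_j=jn_j,\qquad q_j=2^{k_j}n_j,\qquad M_j=33jq_j^2,$$
and fix a configuration satisfying $(S_{M_j^2})$ and $(B_{k_j})$. We drop the index $j$ when it is fixed.

A \emph{branch of level $j$} is a copy of the following quiver. Its vertices are $a$, $c$, and the \emph{inner} vertices $b\in B$ and $\gamma\in G$. The arrows from $a$ to $b$ form a basis of $X_b$. There are $M$ arrows $y_{\gamma,r}$ from $b(\gamma)$ to $\gamma$, and $M$ arrows $y'_{\gamma,s}$ from $\gamma$ to $c$:
$$a\ \stackrel{X_{b(\gamma)}}{\Longrightarrow}\ b(\gamma)\ \stackrel{y_{\gamma,r}}{\Longrightarrow}\ \gamma\ \stackrel{y'_{\gamma,s}}{\Longrightarrow}\ c.$$
For $z\in Z$ and an $M\times M$ matrix $m=(m_{rs})$ put
$$[z,m]=\sum_{\gamma,r,s}z_\gamma m_{rs}\,p_\gamma y_{\gamma,r}y'_{\gamma,s}.$$
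These elements span a space $T_j$ of linear combinations of paths from $a$ to $c$. Since all $p_\gamma$ are nonzero, $T_j\cong Z\otimes M_M(K)$.

Give $a$ and $c$ the weight $n(a)=n(c)=1$, and give each inner vertex $v$ the weight $n(v)=n_j$. The \emph{weighted path coalgebra} of a quiver with weights has a basis of symbols $p^{tt'}$, where $p$ is a path from $v$ to $v'$, $1\leq t\leq n(v)$ and $1\leq t'\leq n(v')$. Its comultiplication is
$$\Delta(p^{tt'})=\sum_{p=p_1p_2}\ \sum_{t''}p_1^{tt''}\otimes p_2^{t''t'}.$$
The counit is $\delta_{t,t'}$ on $v^{tt'}$ for a vertex $v$, and is zero on paths of positive length. We extend the superscript notation linearly, and omit it when both weights are $1$. For infinite $K$ this is the usual path coalgebra.

For $\zeta\in T_j$ we have $\Delta(\zeta)=a\otimes\zeta+\zeta\otimes c+\delta(\zeta)$, where
\begin{equation}\label{e.delta}
\delta([z,m])=\sum_{\gamma,r,s,t}z_\gamma m_{rs}\Big(p_\gamma^{1t}\otimes(y_{\gamma,r}y'_{\gamma,s})^{t1}+(p_\gamma y_{\gamma,r})^{1t}\otimes (y'_{\gamma,s})^{t1}\Big).
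\end{equation}
So $T_j$, together with the basis elements of the paths that do not go from $a$ to $c$, spans a subcoalgebra $C^{(j)}$ of the weighted path coalgebra of the branch. Call a finite dimensional subspace $E\subseteq T_j$ \emph{thin} if $\dim E\geq M^2/2$ and $\delta(E)\subseteq L\otimes R$ for some subspaces $L,R\subseteq C^{(j)}$ with
$$\dim L\leq2qM,\qquad \dim R\leq2qM^2.$$

\begin{lemma}\label{l.thin}
For any $\varphi_1,\dots,\varphi_j,\psi_1,\dots,\psi_j\in (C^{(j)})^*$ there is a thin subspace on which all the maps $\varphi_l$, $\psi_l$, $(\varphi_l\otimes\id)\delta$ and $(\id\otimes\psi_l)\delta$ vanish.
\end{lemma}
\begin{proof}
The spaces $P_b=\{x\in X_b\mid\varphi_l(x^{1t})=0\mbox{ for all }l,t\}$ have codimension at most $jn=k$. Take a nonzero $z\in Z(P)$ with at most $2^k$ nonzero coordinates. The space $E_0$ of all $[z,m]$ has dimension $M^2$. By \eqref{e.delta}, $\delta(E_0)\subseteq L_1\otimes R_1+L_2\otimes R_2$, where $L_1,R_1,L_2,R_2$ are spanned respectively by the elements
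$$p_\gamma^{1t},\qquad (y_{\gamma,r}y'_{\gamma,s})^{t1},\qquad (p_\gamma y_{\gamma,r})^{1t},\qquad (y'_{\gamma,s})^{t1}$$
with $z_\gamma\neq0$. Their dimensions are at most $q$, $qM^2$, $qM$ and $qM$.

Each $\varphi_l$ vanishes on $L_1$, so $(\varphi_l\otimes\id)\delta$ maps $E_0$ into $R_2$. Each $(\id\otimes\psi_l)\delta$ maps $E_0$ into $L_1+L_2$. Hence the common kernel of all the given maps on $E_0$ has codimension at most $j(2+3qM)\leq5jqM\leq M^2/2$. It is thin, with $L=L_1+L_2$ and $R=R_1+R_2$.
\end{proof}

Let $\Theta_j$ be the set of thin subspaces of $T_j$. It is small, and it is nonempty by the lemma. For every $j$, take one branch of level $j$ for each element $i$ of the disjoint union
$$\Theta_j\sqcup\Theta_j^{\Theta_j},$$
where $\Theta_j^{\Theta_j}$ is the set of maps from $\Theta_j$ to itself. Let $\Gamma$ be the quiver obtained by gluing all these branches at $a$ and at $c$, and let $\mathcal P$ be its weighted path coalgebra. We define $C\subseteq\mathcal P$ to be the sum of the copies of the coalgebras $C^{(j)}$, and we write $T_{j,i}$ for the copy of $T_j$ in the branch $i$. Then $C$ is the direct sum of the spaces $T_{j,i}$ and of the span of the remaining basis elements. Each level contains a small set of vertices, so $\dim C\leq\lambda$.

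\begin{proposition}\label{p.coref}
The coalgebra $C$ is coreflexive.
\end{proposition}
\begin{proof}
Let $I$ be a cofinite ideal of $C^*$. The functionals supported on the vertices form a subalgebra $\prod_vM_{n(v)}(K)$ of $C^*$. For a set $F$ of vertices, let $e_F$ be the identity of the partial product over $F$.

We claim that $e=1-e_F\in I$ for some finite $F$. For infinite $K$ this is Lemma \ref{l.ulam}. For finite $K$ choose $r\geq2$ with $r^2>\dim C^*/I$, and let $F$ be the finite set of vertices of weight less than $r^2$. Every integer $n\geq r^2$ is a sum of terms equal to $r$ or $r+1$. So there is a unital morphism
$$M_r(K)\times M_{r+1}(K)\to\prod_{v\notin F}M_{n(v)}(K).$$
Both simple factors have dimension larger than $\dim C^*/I$, so they map into $I$. Hence $e\in I$.

Enlarge $F$ to a finite set that contains $a$ and $c$, and contains $b(\gamma)$ whenever it contains $\gamma$. If $K$ is finite, we also require that $F$ contain every branch in which it has an inner vertex. Let $W\subseteq\mathcal P$ be the finite dimensional space spanned by the basis elements of the paths with all vertices in $F$. We show that $(C\cap W)^\perp\subseteq I$.

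Extend $f\in(C\cap W)^\perp$ to a functional on $\mathcal P$ that vanishes on $W$. On $C$ the difference $f-e_Ffe_F$ lies in $I$, so we may replace $f$ by $e_Ffe_F$. Then $f$ is supported on paths that have both ends in $F$ but do not stay in $F$. By the choice of $F$, such a path ends at $c$ and passes through some $\gamma\notin F$. Write $f=f_1+f_2$, where $f_1$ is supported on the finitely many branches with an inner vertex in $F$, and $f_2$ is supported on the other branches.

If $K$ is finite, then $f_1=0$. If $K$ is infinite, let $M$ be the largest $M_j$ among these finitely many branches. For $s\leq M$, let $h_s$ be $1$ on the arrows $y'_{\gamma,s}$ with $\gamma\notin F$, and $0$ on all other paths. Put $g_s(p)=f_1(py'_{\gamma,s})$ if $p$ ends at some $\gamma\notin F$ for which the arrow $y'_{\gamma,s}$ exists, and $g_s(p)=0$ otherwise. Then $f_1=\sum_{s\leq M}g_sh_s$ and $h_s=eh_s$. So $f_1|_C\in I$.

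The functional $f_2$ is supported on paths from $a$ to $c$. On each of its branches, regard it as a linear map $Z\to K^{M^2}$. By \eqref{e.S} there are $u_b\in X_b^*$ and scalars $v_{\gamma,r,s}$ such that
$$f_2([z,m])=\sum_{\gamma,r,s}z_\gamma m_{rs}\,u(p_\gamma)\,v_{\gamma,r,s}.$$
On all these branches simultaneously, put $g(x^{11})=u_b(x)$ for $x\in X_b$ and $h((y_{\gamma,r}y'_{\gamma,s})^{11})=v_{\gamma,r,s}$. Let $g$ and $h$ vanish on the remaining basis elements. By \eqref{e.delta}, $f_2=gh$ on $C$. Since $g=ge$, we get $f_2|_C\in I$.
\end{proof}

For finite $K$ the weights cannot be omitted, because a nonprincipal ultrafilter then gives an ideal of codimension one in $K^{\mathbb N}$ which is not open. In particular, the Morita--Takeuchi invariance of coreflexivity stated in \cite[Section 3]{I2} fails over finite fields. We make no use of it.

We can now prove the main result. The use of the index sets $\Theta_j$ and $\Theta_j^{\Theta_j}$ in the proof is adapted from hat guessing strategies on complete bipartite graphs \cite{BHKL}.

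\begin{theorem}\label{t.neg}
Over every field $K$ there is a coreflexive coalgebra $C$ such that $C\otimes C^{\cop}$ is not coreflexive. If $K$ is finite, $C$ can be taken of countable dimension. If $K$ is infinite, $C$ can be taken of dimension at most $\beth_\omega(|K|)$, inside the path coalgebra of a quiver with finitely many arrows between any two vertices and no paths of length greater than $3$.
\end{theorem}
\begin{proof}
Let $C$ be as above. By Proposition \ref{p.coref}, it remains to show that $C\otimes C^{\cop}$ is not coreflexive. Write $\delta(\zeta)=\sum\zeta_{[1]}\otimes\zeta_{[2]}$.

Fix $j$, and consider the functionals on $T_j\otimes T_j$ of the form
\begin{equation}\label{e.inner}
\zeta\otimes\zeta'\longmapsto\sum_{l=1}^{j}\sum g_l(\zeta_{[1]}\otimes\zeta'_{[2]})\,h_l(\zeta_{[2]}\otimes\zeta'_{[1]}),
\end{equation}
where $g_l,h_l\in(C^{(j)}\otimes C^{(j)})^*$. Let $E$ and $E'$ be thin, with associated spaces $L,R$ and $L',R'$. The restriction of \eqref{e.inner} to $E\otimes E'$ is a polynomial function of the restrictions of the $g_l$ to $L\otimes R'$ and of the $h_l$ to $R\otimes L'$. The number of these parameters is at most
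$$2j\cdot4q^2M^3<M^4/4\leq\dim(E\otimes E').$$
A polynomial map $K^d\to K^{d'}$ with $d<d'$ is not surjective. This follows by counting if $K$ is finite, and from the algebraic dependence of its components if $K$ is infinite. So we can choose $\omega_{E,E'}\in(T_j\otimes T_j)^*$ which agrees on $E\otimes E'$ with no functional of the form \eqref{e.inner}.

Suppose that $C\otimes C^{\cop}$ is coreflexive. Let $V=Ka+Kc$ and $H=(V\otimes V)^\perp$. By Lemma \ref{l.square}, $H^2$ is open. So there is $j_0$ such that $H^2$ contains every functional supported on the summands $T_{j,i}\otimes T_{j,i'}$ with $j\geq j_0$. Define such a functional $\omega$ by
$$\omega=\omega_{\sigma(\theta),\theta}\quad\mbox{on }T_{j,\theta}\otimes T_{j,\sigma},\qquad j\geq j_0,\ \ \theta\in\Theta_j,\ \ \sigma\in\Theta_j^{\Theta_j},$$
and by zero on all other summands. Then $\omega=\sum_{l=1}^jg_lh_l$ with $g_l,h_l\in H$. Adding zero terms, we may assume that $j\geq j_0$. From now on we work at this level $j$. Consider the following functionals on $C$, all of which vanish on $V$:
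$$\varphi_l=g_l(-\otimes c),\quad\psi_l=h_l(-\otimes a),\quad\varphi'_l=h_l(c\otimes-),\quad\psi'_l=g_l(a\otimes-).$$

For each $\theta\in\Theta_j$, apply Lemma \ref{l.thin} to the $\varphi_l,\psi_l$ in the branch $\theta$, and call the resulting thin subspace $\sigma(\theta)$. This defines a map $\sigma\in\Theta_j^{\Theta_j}$. Next apply Lemma \ref{l.thin} to the $\varphi'_l,\psi'_l$ in the branch $\sigma$, and call the resulting thin subspace $\theta_0$. Take
$$\zeta\in\sigma(\theta_0)\subseteq T_{j,\theta_0},\qquad\zeta'\in\theta_0\subseteq T_{j,\sigma}.$$
Then $(\varphi_l\otimes\id)\Delta(\zeta)=(\id\otimes\psi_l)\Delta(\zeta)=0$. Using the comultiplication of $C$ in both factors, we have
$$(g_lh_l)(\zeta\otimes\zeta')=\sum g_l(\zeta_1\otimes\zeta'_2)\,h_l(\zeta_2\otimes\zeta'_1).$$
The terms $a\otimes\zeta'$ and $\zeta'\otimes c$ of $\Delta(\zeta')$ contribute
$$\sum g_l(\zeta_1\otimes\zeta')\psi_l(\zeta_2)=0\quad\mbox{and}\quad\sum\varphi_l(\zeta_1)h_l(\zeta_2\otimes\zeta')=0.$$
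The terms $a\otimes\zeta$ and $\zeta\otimes c$ of $\Delta(\zeta)$, paired with $\delta(\zeta')$, contribute
$$\sum\psi'_l(\zeta'_{[2]})h_l(\zeta\otimes\zeta'_{[1]})=0\quad\mbox{and}\quad\sum g_l(\zeta\otimes\zeta'_{[2]})\varphi'_l(\zeta'_{[1]})=0.$$
Only the pairing of $\delta(\zeta)$ with $\delta(\zeta')$ remains. So on $\sigma(\theta_0)\otimes\theta_0$ the functional $\omega$ has the form \eqref{e.inner}. But there it equals $\omega_{\sigma(\theta_0),\theta_0}$, a contradiction.
\end{proof}

\begin{corollary}
Over every field there is a coreflexive coalgebra $D$ such that $D\otimes D$ is not coreflexive.
\end{corollary}
\begin{proof}
Take $D=C\oplus C^{\cop}$. Then $C\otimes C^{\cop}$ is a subcoalgebra of $D\otimes D$.
\end{proof}

Theorems \ref{t.pos} and \ref{t.neg} together give the following.

\begin{corollary}
For a field $K$ the following assertions are equivalent.\\
{\rm (i)} $K$ is infinite.\\
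{\rm (ii)} The tensor product of any two coreflexive $K$-coalgebras of countable dimension is coreflexive.\\
{\rm (iii)} The tensor product of a coreflexive $K$-coalgebra of countable dimension with any coreflexive $K$-coalgebra is coreflexive.
\end{corollary}

For infinite $K$ we do not determine the least dimension of a counterexample. By the results above it is uncountable, and it lies between $|K|$ and $\beth_\omega(|K|)$.

\end{document}
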